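\documentclass[oneside,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Second order estimates by reflection]
{Second order estimates for a free boundary phase transition by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of An's theorem on the free boundary Allen--Cahn
equation: level sets with bounded curvature are $C^{2,\alpha}$ uniformly in
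$\epsilon$, and their mean curvature decays in $C^\alpha$ like
$\epsilon^{1-\alpha}$. The Bernoulli condition allows the Hessian of the
solution to be reflected across the free boundary. Repeated reflection turns
the thin transition layer into a cylinder of fixed size, and both estimates
then follow from one interior inequality for div--curl systems. No barrier and
no boundary regularity theory is needed. The proof works on any Riemannian
manifold. We also show by examples that the original statement needs two
corrections, one of which is a Weyl curvature term.
\end{abstract}

\maketitle

\section{Introduction}

The energy
\[
  J_\epsilon(u)=\int\frac{\epsilon|\nabla u|^2}{2}
  +\frac{\chi_{(-1,1)}(u)}{\epsilon}
\]
describes two phases $u=\pm1$ separated by a layer of width about $2\epsilon$.
Its Euler--Lagrange equation is the free boundary Allen--Cahn equation
\begin{equation}\label{eq:fbac}
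  \left\{
  \begin{alignedat}{2}
    \Delta u&=0&\quad&\text{in}\quad\Omega:=\{|u|<1\},\\
    |\nabla u|&=1/\epsilon&\quad&\text{on}\quad\partial\Omega.
  \end{alignedat}
  \right.
\end{equation}
As for smooth double-well potentials \cite{Modica}, the layer approximates a
minimal hypersurface when $\epsilon$ is small, and one asks for estimates on
the level sets that do not depend on $\epsilon$.

Caffarelli and C\'ordoba \cite{CC} proved uniform $C^{1,\alpha}$ bounds for
Lipschitz layers. Second order estimates for the classical Allen--Cahn equation
are due to Wang and Wei \cite{WW} and Chodosh and Mantoulidis \cite{CM}. For
\eqref{eq:fbac}, whose stable entire solutions in $\R^3$ were classified in
\cite{CFFS}, An \cite{An} showed that a uniform $C^{1,1}$ bound on the level
sets improves to a uniform $C^{2,\alpha}$ bound. An-Lacroix and Tashiro
\cite{AT} proved a parabolic version in Euclidean space, assuming bounds on the
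full derivative of the unit normal and on the normal velocity, and a lower
bound on $\epsilon|\nabla u|$. The purpose of this paper is to give a simpler
proof of An's theorem.

Let $(M,\bar g)$ be a smooth Riemannian manifold of dimension $n+1$, and let
$B_\rho=B_\rho(x_0)$ denote geodesic balls, with $\overline{B_1}$ compact.
Boundaries and closures of $\Omega$ are taken in $B_1$. Solutions are
classical: $u$ is continuous, $\overline\Omega$ is a smooth manifold with
boundary $\partial\Omega$, and $u|_{\overline\Omega}$ is smooth and has no
critical points. The second fundamental form $\A$ and the mean curvature $H$ of
the level sets are then defined on $\overline\Omega$. H\"older seminorms are
measured along paths in $\overline\Omega$, with tensors compared by parallel
transport. Thus distinct sheets of $\Omega$, which can be arbitrarily close and
oppositely oriented, are not compared with each other.

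\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1]$, and let $u$ solve \eqref{eq:fbac} in $B_1$ with
\[
  \eta:=\max\bigl\{\|\A\|_{L^\infty(\Omega)},\,
  \|\Ric\|_{L^\infty(\Omega)}^{1/2}\bigr\}<1/2 .
\]
Let $\kappa$ be the supremum over $\Omega$ of the norm of the Weyl tensor, with
$\kappa=0$ if $n\le2$. For every $\alpha\in(0,1)$ there is
$C=C(n,\alpha,\bar g)$ such that
\begin{equation}\label{eq:A}
  \|\A\|_{C^\alpha(B_{1/2}\cap\overline\Omega)}\le C(\eta+\kappa).
\end{equation}
If the free boundary meets $B_{3/4}$, then
\begin{equation}\label{eq:H}
  \|H\|_{C^\alpha(B_{1/2}\cap\overline\Omega)}
  \le C\epsilon^{1-\alpha}\max\{\epsilon,\eta\}\,\eta .
\end{equation}
If it does not, \eqref{eq:H} holds with $\epsilon$ replaced by $1$.
\end{theorem}

\begin{remark}
The norms are taken over the closed layer. So the estimates hold on every level
set and on the free boundary, and they also control the variation from one
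level to another.
\end{remark}

\begin{remark}
This is \cite[Theorem 1.1]{An} with two corrections, and the statement is false
without either of them.

First, \eqref{eq:H} is stated there with no condition on the free boundary. It
fails when the free boundary is empty (Example \ref{ex:empty}). The proof in
\cite{An} tacitly excludes this by letting every gradient line run from
$\{u=-1\}$ to $\{u=1\}$.

Second, the right side of \eqref{eq:A} is stated there as $C\eta$. This fails
for a fixed smooth metric in each dimension $n\ge3$ (Example \ref{ex:weyl}).
Our bound is $C\eta$ whenever $\kappa\le C\eta$. That covers Euclidean space,
all locally conformally flat manifolds, and all manifolds with $n\le2$. It
covers every manifold if $\eta$ is defined with the full curvature tensor in
place of $\Ric$.
\end{remark}

The proofs in \cite{An,AT} reach $\A$ through $H$. They bound $\log|\nabla u|$
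with a barrier, apply $C^{1,\alpha}$ boundary regularity at scale $\epsilon$ to
control $H$, and apply Schauder theory on the free boundary. A further estimate
then carries the result to the other level sets.

We replace these four steps by one lemma. Since $u$ is harmonic, each row of
its Hessian is divergence free and curl free, up to curvature terms. Since
$|\nabla u|$ is constant on the free boundary, the mixed normal--tangential
entries of the Hessian vanish there. Each row can therefore be reflected across
both sides of the layer, repeatedly, until it is defined on a cylinder of fixed
size. There the Calder\'on--Zygmund inequality gives \eqref{eq:A}, with no
reference to $H$. The same lemma applies to the gradient of $\log|\nabla u|$,
and together with Rolle's theorem it gives \eqref{eq:H}.

Several ingredients are borrowed. The identities \eqref{eq:phi} and the idea of
integrating along gradient lines are due to An \cite{An}. A derivation of
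\eqref{eq:phi} by direct differentiation, as below, appears in \cite{AT}, which
also estimates the curvature across levels. Using $u$ as a coordinate is the
partial hodograph transform \cite{KN}, and the vanishing of the mixed entries
is familiar from the one-phase problem \cite{JS}. Repeated reflection of a thin
domain was used for scalar Neumann problems by Bao, Li and Yin \cite{BLY} and
by Li and Yang \cite{LY}. Absorbing a small perturbation of a constant
coefficient operator goes back to Cordes and Nirenberg. Our contribution is to
apply the reflection to the Hessian, which removes the steps listed above.

Sections \ref{sec:level}--\ref{sec:proof} contain the proof near the free
boundary. This is the whole proof when $\epsilon$ is small and the free
boundary meets $B_{3/4}$. Otherwise there may be points far from the free
boundary, where no small parameter is involved; Appendix \ref{app:interior}
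treats them. The examples are in Appendix \ref{app:examples}.

\subsection*{Notations}
Constants $C$ depend only on $n$, $\alpha$ and $\bar g|_{B_1}$.

\begin{center}
\begin{tabular}{p{1.8cm}p{11.3cm}}
$v$ & $\epsilon u$, so that $\Omega=\{|v|<\epsilon\}$ and $|\nabla v|=1$ on
$\partial\Omega$\\
$\nu$ & The unit normal $\nabla v/|\nabla v|$\\
$\phi$ & $\log(1/|\nabla v|)$, which vanishes on $\partial\Omega$\\
$\A$, $H$ & The tangential part of $\nabla^2v/|\nabla v|$, and its trace\\
$d(x)$ & The distance from $x$ to $\partial\Omega$\\
$\nabla$, $D$ & Covariant and coordinate derivatives\\
$[\,\cdot\,]_{\alpha;Q}$ & The Euclidean H\"older seminorm on
$Q\subset\R^{n+1}$
\end{tabular}
\end{center}

\section{Level sets as coordinates}\label{sec:level}

We first bound the full Hessian of $v$, which lets us use $v$ as a coordinate.

\begin{lemma}\label{lem:identities}
In $\overline\Omega$ we have
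\begin{gather}
  \nabla^2v=|\nabla v|\,\bigl(\A-d\phi\otimes\nu-\nu\otimes d\phi
  +H\,\nu\otimes\nu\bigr),\label{eq:hess}\\
  \partial_\nu\phi=H,\qquad
  \Delta\phi=H^2-|\A|^2-\Ric(\nu,\nu).\label{eq:phi}
\end{gather}
In particular $|\Delta\phi|\le C\eta^2$.
\end{lemma}

\begin{proof}
The tensor $\mathbf C=\nabla^2v/|\nabla v|$ has tangential part $\A$, trace
zero, and $\mathbf C(\nu,\cdot)=-d\phi$. This gives $\partial_\nu\phi=H$ and
\eqref{eq:hess}, and hence $|\mathbf C|^2=|\A|^2+2|\nabla\phi|^2-H^2$.
Bochner's formula for $|\nabla v|^2=e^{-2\phi}$ reads
$2|\nabla\phi|^2-\Delta\phi=|\mathbf C|^2+\Ric(\nu,\nu)$, and \eqref{eq:phi}
follows.
\end{proof}

\begin{lemma}\label{lem:hessian}
Let $r_0=1/(200n)$.
\begin{itemize}
\item[(a)] At points of $\overline\Omega\cap B_{2/3}$ with $d\le r_0$, we have
$|\phi|+|\nabla\phi|+|\nabla^2v|\le C\eta$.
\item[(b)] If $\epsilon\le r_0$ and $\partial\Omega$ meets $B_{3/4}$, then
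$d\le2\epsilon$ in $\Omega\cap B_{3/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s=\epsilon-|v|$ and $G=\overline\Omega\cap B_{3/4}\cap\{s\le4r_0\}$. Take
$x\in G$ with $|\nabla v(x)|\ge1/2$, and follow the gradient line from $x$ in
the direction of increasing $|v|$. With $v$ as parameter, \eqref{eq:phi} gives
$\frac{d}{dv}|\nabla v|=-H$. So $|\nabla v|$ changes along the line by at most
$n\eta s(x)\le1/100$, and the line has length at most $4s(x)<1/8$. It therefore
stays in $B_{7/8}$ and ends on $\partial\Omega$, where $|\nabla v|=1$. Hence
\begin{equation}\label{eq:line}
  \bigl||\nabla v(x)|-1\bigr|\le n\eta s(x)\le1/100,\qquad d(x)\le2s(x).
\end{equation}
In particular, $|\nabla v|$ takes no value in $[1/2,3/4]$ on $G$. By
continuity, \eqref{eq:line} holds along every path in $G$ that starts on
$\partial\Omega$. This proves (b), because in that case
$G=\overline\Omega\cap B_{3/4}$ and $B_{3/4}$ is path connected.

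For (a), let $y\in\Omega\cap B_{2/3+r_0}$ with $d(y)\le2r_0$, and consider a
shortest segment from $\partial\Omega$ to $y$. As long as it stays in $G$ we
have $|\nabla v|<2$ on it, so $s<2d(y)\le4r_0$. Thus it never leaves $G$, and
\eqref{eq:line} gives $|\phi(y)|\le C\eta\,d(y)$. For $x\in\Omega$ as in (a),
apply the interior gradient estimate for the Poisson equation
\cite[Theorems 9.11 and 7.17]{GT} with $\rho=d(x)/2$:
\[
  |\nabla\phi(x)|\le C\Bigl(\rho^{-1}\sup_{B_\rho(x)}|\phi|
  +\rho\sup_{B_\rho(x)}|\Delta\phi|\Bigr)\le C\eta .
\]
Now \eqref{eq:hess} bounds $\nabla^2v$.
\end{proof}

For $z=(z_0,z')\in\R\times\R^n$, define
\[
  Q_\rho=\{|z'|<\rho,\ z_0<\rho,\ 0\le z_0\le2\epsilon\}.
\]
The \emph{faces} of $Q_\rho$ are its intersections with $\{z_0=0\}$ and
$\{z_0=2\epsilon\}$.

\begin{lemma}\label{lem:chart}
Let $q\in\partial\Omega\cap B_{5/8}$, and choose the sign of $u$ so that
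$v(q)=-\epsilon$. For every $r\le r_0/4$ that is small enough in terms of $n$
and $\bar g$, a neighborhood of $q$ in $\overline\Omega$ has coordinates
$z\in Q_r$ with $z(q)=0$ and $z_0=v+\epsilon$. In them Lemma
\ref{lem:hessian}\textup{(a)} applies, and
\begin{equation}\label{eq:metric}
  |\bar g_{ab}-\delta_{ab}|\le Cr,\qquad|D\bar g_{ab}|\le C,
\end{equation}
with $C$ independent of $r$. For $\rho\le r$, every path in $\overline\Omega$
from $q$ of length less than $\rho/2$ stays in $Q_\rho$.
\end{lemma}

\begin{proof}
Take normal coordinates $(y_0,y')$ at $q$ with $\partial_{y_0}=\nu(q)$, and put
$\Phi=(v+\epsilon,y')$. Then $D\Phi(q)=I$. Along any path in $\overline\Omega$
from $q$ of length at most $4r$, Lemma \ref{lem:hessian}(a) gives
$|D^2\Phi|\le C$, and so $|D\Phi-I|\le Cr$. Near such a path, $\Phi$ is a local
diffeomorphism of manifolds with boundary from $\overline\Omega$ to
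$\{0\le z_0\le2\epsilon\}$, and it changes lengths by a factor less than $2$.
Hence the segment from $0$ to any $z\in Q_r$ lifts uniquely to a path from $q$
of length less than $4r$. The end points of these lifts define a smooth inverse
of $\Phi$ on $Q_r$. The bounds on $\Phi$ give \eqref{eq:metric}. The last claim
follows from the length comparison and the uniqueness of lifts.
\end{proof}

\section{Key reflection estimate}\label{sec:key}

This section is Euclidean. We write $\dv Y=\sum_a\partial_aY_a$ and
$\curl Y=(\partial_aY_b-\partial_bY_a)_{a,b}$. Let $p=(n+1)/(1-\alpha)$. Every
compactly supported Lipschitz field $Z:\R^{n+1}\to\R^{n+1}$ satisfies
\begin{equation}\label{eq:CZ}
  [Z]_{\alpha;\R^{n+1}}\le C\|DZ\|_{L^p},\qquad
  \|DZ\|_{L^p}\le C\bigl(\|\dv Z\|_{L^p}+\|\curl Z\|_{L^p}\bigr).
\end{equation}
The first inequality is Morrey's \cite[Theorem 7.17]{GT}. The second is the
Calder\'on--Zygmund inequality \cite[Theorem 9.9]{GT}, applied to
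$\Delta Z_a=\partial_a\dv Z+\sum_b\partial_b(\partial_bZ_a-\partial_aZ_b)$.

\begin{lemma}\label{lem:key}
There are $\delta,C>0$, depending only on $n$ and $\alpha$, with the following
property for all $\epsilon,\rho>0$. Let $Y=(Y_0,Y')$ be a $C^1$ vector field on
$Q_{2\rho}$ such that either $Y_0=0$ on the faces or $Y'=0$ on the faces. If
\begin{equation}\label{eq:divcurl}
  |\dv Y|+|\curl Y|\le\delta|DY|+F
\end{equation}
for a constant $F$, then
\[
  \rho^\alpha[Y]_{\alpha;Q_\rho}\le C\Bigl(\sup_{Q_{2\rho}}|Y|+\rho F\Bigr).
\]
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$. Extend $Y$ to the cylinder
$\{|z_0|<2,\ |z'|<2\}$ by successive reflections in the planes
$z_0\in2\epsilon\mathbb Z$. Of the two parts $Y_0$ and $Y'$, extend oddly the
one that vanishes on the faces, and the other evenly. The extension is
continuous, hence locally Lipschitz. Each reflection replaces $Y$ by
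$\pm RY$ evaluated at the mirror point, where $R(Y_0,Y')=(-Y_0,Y')$. This
preserves $|Y|$, $|DY|$, $|\dv Y|$ and $|\curl Y|$, so \eqref{eq:divcurl} holds
almost everywhere in the cylinder.

Let $\zeta$ be a fixed cutoff function supported in the cylinder and equal to
$1$ on $\{|z_0|\le1,\ |z'|\le1\}$. By \eqref{eq:CZ} and \eqref{eq:divcurl},
\[
  \|D(\zeta Y)\|_{L^p}\le C\delta\|D(\zeta Y)\|_{L^p}+C(\sup|Y|+F).
\]
Choose $\delta$ with $C\delta\le1/2$, absorb the first term, and apply Morrey's
inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $q\in\partial\Omega\cap B_{5/8}$ and work in the coordinates of Lemma
\ref{lem:chart}. The faces of $Q_r$ lie in the free boundary. Below we apply
Lemma \ref{lem:key} twice with $Cr$ in the role of $\delta$, where $C$ does not
depend on $r$. We fix $r$ so small that $Cr\le\delta$ both times; all other
constants may then depend on $r$.

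\subsection*{Step 1: the second fundamental form}
Apply the Gram--Schmidt process to $\partial_1,\dots,\partial_n,\partial_0$.
This gives an orthonormal frame $e_1,\dots,e_n,e_0$, in which $e_0=\nu$ and the
other vectors are tangent to the level sets. By \eqref{eq:metric},
$|e_a-\partial_a|\le Cr$ and $|\nabla e_a|\le C$.

Put $S_{ab}=\nabla^2v(e_a,e_b)$. Then $|S|\le C\eta$, so
\[
  \partial_cS_{ab}=(\nabla_{e_c}\nabla^2v)(e_a,e_b)
  +O\bigl(r|DS_{ab}|+\eta\bigr).
\]
By the Ricci identity, the first term on the right is symmetric in $a$ and $c$
up to an error $O(|\Rm|)$. Since $\Delta v=0$, its trace in $a$ and $c$ is
$\Ric(\nabla v,e_b)$. Also $|\Rm|\le C(\kappa+\eta^2)$ in $\overline\Omega$.
Hence each row $Y=(S_{0b},\dots,S_{nb})$ satisfies
\[
  |\dv Y|+|\curl Y|\le Cr|DY|+C(\eta+\kappa).
\]
On the faces $|\nabla v|=1$, so $S_{i0}=e_i(|\nabla v|)=0$ there for $i\ge1$.
This says that $Y'=0$ on the faces if $b=0$, and that $Y_0=0$ on the faces if
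$b\ge1$. Lemma \ref{lem:key} with $\rho=r/2$ gives
$[S]_{\alpha;Q_{r/2}}\le C(\eta+\kappa)$. As $\A(e_i,e_j)=e^\phi S_{ij}$ and
$|\phi|+|D\phi|\le C$, we obtain
\begin{equation}\label{eq:Alocal}
  [\A(e_i,e_j)]_{\alpha;Q_{r/2}}\le C(\eta+\kappa).
\end{equation}

\subsection*{Step 2: the mean curvature}
Now take $Y=D\phi$. Then $\curl Y=0$, and $Y'=0$ on the faces because $\phi$
vanishes there. By \eqref{eq:phi} and \eqref{eq:metric},
$|\dv Y|\le Cr|DY|+C(|Y|+\eta^2)$. With $m(\rho)=\sup_{Q_\rho}|Y|$, Lemma
\ref{lem:key} gives
\begin{equation}\label{eq:scales}
  \rho^\alpha[Y]_{\alpha;Q_\rho}\le C\bigl(m(2\rho)+\rho\eta^2\bigr),
  \qquad 0<\rho\le r/2 .
\end{equation}
If $\rho>2\epsilon$, then $Q_\rho$ is a union of segments
$[0,2\epsilon]\times\{z'\}$. On each of them $Y'$ vanishes at the ends, and
$Y_0=\partial_0\phi$ vanishes somewhere by Rolle's theorem. Therefore
\[
  m(\rho)\le C\epsilon^\alpha[Y]_{\alpha;Q_\rho}
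  \le C(\epsilon/\rho)^\alpha\bigl(m(2\rho)+\rho\eta^2\bigr).
\]
Fix $L\ge16$ with $CL^{-\alpha}\le1/4$. Then
\[
  m(\rho)-\rho\eta^2\le\tfrac14\bigl(m(2\rho)-2\rho\eta^2\bigr)
  \qquad\text{for } L\epsilon\le\rho\le r/2 .
\]
Put $\ell=\min\{L\epsilon,r\}$, so that $r\epsilon\le\ell\le L\epsilon$, and put
$K=\max\{\epsilon,\eta\}\eta$. Start from $m(r)\le C\eta$ and halve the radius
until it reaches a value $\rho\in[\ell,2\ell)$; no step is needed if
$\ell>r/2$. This gives
\[
  m(\ell)\le m(\rho)\le\rho\eta^2+(\rho/r)^2m(r)\le C\epsilon K .
\]
By \eqref{eq:scales} with $\rho=\ell/2$, it follows that
$[Y]_{\alpha;Q_{\ell/2}}\le C\epsilon^{1-\alpha}K$. Finally, $H=\partial_\nu\phi$
is a linear combination of the components of $Y$ with uniformly Lipschitz
coefficients. Hence
\begin{equation}\label{eq:Hlocal}
  \sup_{Q_{\ell/2}}|H|\le C\epsilon K,\qquad
  [H]_{\alpha;Q_{\ell/2}}\le C\epsilon^{1-\alpha}K .
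\end{equation}

\subsection*{Step 3: covering}
Let $x\in B_{1/2}\cap\overline\Omega$ with $d(x)\le\ell/8$, and take $q$ to be a
nearest free boundary point. By Lemma \ref{lem:chart}, paths from $x$ shorter
than $r/8$ stay in $Q_{r/2}$, and paths shorter than $\ell/8$ stay in
$Q_{\ell/2}$. Along them, \eqref{eq:Alocal} and \eqref{eq:Hlocal} bound the
H\"older quotients of $\A$ and $H$ respectively. Since $|\nabla e_a|\le C$,
using the frame instead of parallel transport changes the quotients of $\A$ by
at most $C\eta$. For longer paths, use the bounds $|\A|\le\eta$ and
$|H|\le C\epsilon K$ at the two end points.

If $\epsilon\le r/16$ and $\partial\Omega$ meets $B_{3/4}$, then Lemma
\ref{lem:hessian}(b) gives $d\le2\epsilon\le\ell/8$ on all of
$B_{1/2}\cap\overline\Omega$, and the theorem is proved.

Otherwise, either $\epsilon>r/16$ and $\ell=r$, or $\partial\Omega$ misses
$B_{3/4}$. In both cases the bound claimed for $H$ is comparable to $\eta$, and
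the points not yet covered have $d>r/8$. Lemma \ref{lem:interior} with
$\rho=r/32$ gives the estimates near those points. \qed

\appendix

\section{Points far from the free boundary}\label{app:interior}

Suppose, as in \cite{An}, that all gradient lines cross the layer and that
$\epsilon\|H\|_{L^\infty}\le1/2$. Then integration along these lines gives
$|\phi|\le C\eta$ everywhere, and the next lemma follows from the computations
above with no reflection at all. The separate proof given here serves only to
avoid those assumptions.

\begin{lemma}\label{lem:interior}
Let $x\in B_{1/2}$ and $B_{4\rho}(x)\subset\Omega$, where $\rho$ is small in
terms of $\bar g$. Then $\|\A\|_{C^\alpha(B_\rho(x))}\le C(\eta+\kappa)$ and
$\|H\|_{C^\alpha(B_\rho(x))}\le C\eta$, with $C$ depending also on $\rho$.
\end{lemma}

\begin{proof}
We claim that $|\nabla^2u|\le C|\nabla u|$ in $B_{2\rho}(x)$. If not, there is a
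sequence of solutions and centers for which the maximum over $B_{3\rho}(x)$ of
$\operatorname{dist}(\cdot,\partial B_{3\rho}(x))\,|\nabla^2u|/|\nabla u|$ tends
to infinity. Rescale at the maximum points, so that $u=0$ and
$|\nabla u|=|\nabla^2u|=1$ there. Then $|\nabla^2u|\le2|\nabla u|$ on balls
whose radii tend to infinity. A subsequence converges in $C^2_{\rm loc}$ to a
harmonic function on $\R^{n+1}$ with no critical points, with $\A\equiv0$, and
with nonzero Hessian at the origin. The components of its level sets are
disjoint hyperplanes, hence parallel. So the function depends on one variable
and is affine, a contradiction.

By the claim, $|\nabla\phi|+|\nabla\nu|\le C$ in $B_{2\rho}(x)$, and
$\sigma:=e^{\phi-\phi(x)}$ lies between $1/C$ and $C$ there. The field
$X=\sigma\nu$ is a constant multiple of $e^{2\phi}\nabla v$. From
\eqref{eq:hess} and $\Delta\nabla v=\Ric(\nabla v)$ we get
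\begin{align*}
  \nabla X&=\sigma\bigl(\A+H\,\nu\otimes\nu+d\phi\otimes\nu
  -\nu\otimes d\phi\bigr),\\
  \Delta X&=\sigma\bigl(4\A\nabla\phi-4H\nabla\phi
  +(4H^2+2\Delta\phi)\nu+\Ric(\nu)\bigr).
\end{align*}
Thus $|\Delta X|\le C\eta$. The symmetric part of $\nabla X$ is
$T=\sigma(\A+H\,\nu\otimes\nu)$, and $\tr T=2\sigma H$. Commuting derivatives,
with $*$ denoting contractions, gives
\[
  \Delta\nabla X=\nabla\Delta X+\nabla(\Rm*X)+\Rm*\nabla X,\qquad
  \Delta\tr T=\dv\bigl(\Delta X-\Ric(X)\bigr).
\]
So in normal coordinates each component $f$ of $T$ solves an equation
$\Delta f=\dv F+F_0$ with $|f|+|F|+|F_0|\le C(\eta+\kappa)$. For $f=\tr T$ the
same holds with the bound $C\eta$. The interior $W^{1,p}$ estimate
\cite[Chapter 7]{GM} and Morrey's inequality give
\[
  \|f\|_{C^\alpha(B_\rho(x))}\le C\sup_{B_{2\rho}(x)}\bigl(|f|+|F|+|F_0|\bigr).
\]
Since $\sigma^{-1}$ and $\nu$ are uniformly Lipschitz, the lemma follows.
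\end{proof}

\section{The two corrections are necessary}\label{app:examples}

\begin{example}\label{ex:empty}
In $B_1\subset\R^2$, let $u(x)=\log(|x-a|/4)$ with $|a|=4$. Then $u(0)=0$ and
$|u|<1$, so $u$ solves \eqref{eq:fbac} for every $\epsilon$. Here $\eta=1/3$ and
$H\ge1/5$, so \eqref{eq:H} fails for small $\epsilon$.
\end{example}

\begin{example}\label{ex:weyl}
On $\R^4$, consider $\bar g=dt^2+dx^2+e^{2f}dy^2+e^{-2f}dz^2$ with $f=f(t,x)$.
The function $t$ is harmonic and $|\nabla t|=1$. Its level sets have
$|\A|=\sqrt2\,|f_t|$, and the warped product formulas give
\[
  \Ric=-2\,df\otimes df-(f_{tt}+f_{xx})\bigl(e^{2f}dy^2-e^{-2f}dz^2\bigr).
\]
Take $\chi\in C_c^\infty((1,2))$ with $\chi=1$ on $[5/4,7/4]$, and set
\[
  f=\sum_{j\ge1}a_j\,\chi(2^jt)\,e^{2^jt}\cos(2^jx),\qquad a_j=\exp(-2^j).
\]
This is a smooth function, and each of its derivatives is bounded.

Let $x_0=0$ and $\epsilon=2^{-k-2}$, and let $u$ be $3-|t/\epsilon-3|$ truncated
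to $[-1,1]$. Then $u$ solves \eqref{eq:fbac}, $u(x_0)=0$, and
$\Omega=\{|t|<\epsilon\}\cup\{5\epsilon<t<7\epsilon\}$. In the first layer only
the terms with $j\ge k+3$ appear, so $|Df|+|D^2f|\le Ca_k^4$. In the second
layer $f_{tt}+f_{xx}=0$ and $|Df|\le C2^ka_k$. Hence $\eta\le C2^ka_k$, which
tends to $0$. On the sheet $\{t=6\epsilon\}$ of $\{u=0\}$,
\[
  |\A|=\sqrt2\,e^{3/2}\,2^ka_k\,|\cos(2^kx)| .
\]
Comparing $x=0$ with $x=2^{-k-1}\pi$ gives
$\|\A\|_{C^\alpha(B_{1/2}\cap\{u=0\})}\ge2^{k\alpha}\eta/C$. The metric and the
ball do not depend on $k$, so $\kappa$ cannot be dropped from \eqref{eq:A}. For
$n>3$, take the product with $\R^{n-3}$.
\end{example}

\end{document}
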